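\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\ep{\varepsilon}
\def\NP{\textup{\textsf{NP}}}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\DeclareMathOperator*{\opt}{opt}

\title{Short arithmetic is easy up to rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Pak disproved Woods's conjecture that short Presburger sentences can be decided in polynomial time. We show that the conjecture becomes true when integrality is tested with a tolerance~$\ep$. For any fixed number of quantifiers, our algorithm is polynomial in the input length and in~$1/\ep$. It follows that the exact problem is solvable in polynomial time for every matrix and most right-hand sides. In the same model we extend the theorems of Lenstra and Kannan to arbitrary polynomial inequalities, with no convexity and no bounds on the variables, and we show that these results cannot be extended further. The main geometric tool is a flatness theorem for nonconvex semialgebraic sets.
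\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the results}
This paper is about sentences
$$
\Psi: \qquad Q_1x_1\;\; Q_2x_2\;\dots\; Q_nx_n \;:\; \Phi(x_1,\dots,x_n).
$$
Here $Q_i\in\{\exists,\forall\}$, and each variable ranges over $\zz$ or over~$\rr$. The expression $\Phi$ is a Boolean combination of $s$ polynomial inequalities of degree at most~$d$, with rational coefficients. The bit length of $\Psi$ is denoted by~$L$. We call $\Psi$ \emph{short} when $n,s,d$ are fixed, and \emph{long} when only $n,d$ are fixed. A \emph{block} is a maximal run of equal quantifiers.

Few of these problems are tractable. Short linear sentences are decidable in polynomial time for one block \cite{Len} and for two blocks \cite{Kan,Woo}. Woods conjectured the same for any number of blocks. Nguyen and Pak \cite{NP} showed instead that three blocks are $\NP$-complete, and that further blocks climb the polynomial hierarchy. Short nonlinear sentences with a single block are $\NP$-hard for $n=d=2$ \cite{MA}, and undecidable for larger $n$ and~$d$ \cite{Jon}.

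All of these lower bounds rely on telling an integer from a number extremely close to it. Integer programming solvers make no such distinction: they accept a value that is within a tolerance of an integer. We ask how much of the hardness remains under this convention.

Let $\zz_\alpha=\zz+[-\alpha,\alpha]$. Write $\Psi[\alpha,\beta]$ for the sentence in which the existential integer variables range over~$\zz_\alpha$, and the universal ones over~$\zz_\beta$. The expression $\Phi$ is unchanged. Clearly,
$$
\Psi[0,\ep]\ \Longrightarrow\ \Psi\ \Longrightarrow\ \Psi[\ep,0].
$$
An algorithm \emph{decides $\Psi$ with tolerance $\ep$} if it accepts whenever $\Psi[0,\ep]$ is true, and rejects whenever $\Psi[\ep,0]$ is false. Thus every answer proves something. In the game between $\exists$ and~$\forall$, the algorithm names a player who wins if allowed to miss the integers by~$\ep$, against an opponent who must play exactly.

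Throughout, $1/\ep\ge2$ is an integer, and \emph{fully polynomial time} means time polynomial in $L$ and~$1/\ep$. We determine when such an algorithm exists:

\medskip
\begin{center}
\begin{tabular}{l|ccc}
 & one block & two blocks & three or more\\ \hline
short, linear & yes & yes & yes\\
short, polynomial & yes & yes & $\NP$-hard\\
long, linear or polynomial & yes & $\NP$-hard & $\NP$-hard
\end{tabular}
\end{center}
\medskip

\noindent
When $\ep$ is fixed, \emph{all} short sentences are decided in polynomial time.

\subsection{Precise statements}
We begin with the linear case.

\begin{thm}[Woods's conjecture with tolerance]\label{th:linear}
Short linear sentences, with any fixed number of blocks, can be decided with tolerance $\ep$ in fully polynomial time. The algorithm uses $\ep^{-O(1)}$ arithmetic operations, comparisons and floors, regardless of the size of the coefficients.
\end{thm}

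This has a consequence in which no tolerance appears. By removing negations, every short Presburger sentence can be built with $\wedge$ and $\vee$ from inequalities
$$
a_i\cdot x\le b_i,\qquad a_i\in\zz^n,\quad b_i\in\zz,\quad 1\le i\le s.
$$
Denote this sentence by $\Psi(b)$, and put $w_i=|a_i|_1$.

\begin{thm}\label{th:exact}
Fix $n$ and $s$. There is a deterministic algorithm that decides every such sentence $\Psi(b)$ exactly, and has the following property. Let $a_1,\dots,a_s$ be arbitrary, and let $\sigma,\delta\in(0,1)$. Choose the $b_i$ independently, each uniformly from some set of at least $\sigma w_i$ consecutive integers. Then, with probability at least $1-\delta$, the running time is polynomial in $L$, $1/\sigma$ and $1/\delta$.
\end{thm}

So the hardness in \cite{NP} is destroyed by translating each hyperplane by a random distance of inverse polynomial size. Inequalities with $w_i\le1/\sigma$ need not be moved at all.

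The Barvinok--Woods theorem \cite{BW} also extends to any number of quantifiers. Recall that a \emph{short generating function} is a sum of terms $c\,\mathbf t^{p}/\prod_j(1-\mathbf t^{q_j})$, each with a bounded number of factors.

\begin{thm}\label{th:GF}
Let $\Psi(y)$ be a short linear formula with free variables $y\in\zz^l$, and let $N$ be given in binary. In fully polynomial time one can compute a short generating function for a set $Y\subseteq\zz^l\cap[-N,N]^l$, such that for all integer points $y$ of this box,
$$
\Psi(y)[0,\ep]\ \Longrightarrow\ y\in Y\ \Longrightarrow\ \Psi(y)[\ep,0].
$$
\end{thm}

We now turn to polynomial inequalities, where the exact problems are undecidable.

\begin{thm}[Lenstra's theorem without convexity]\label{th:one}
Long sentences with one block can be decided with tolerance $\ep$ in fully polynomial time. In fact, for fixed $n,d$ and $S=\{x\in\rr^n:\Phi(x)\}$, in this time one can compute a finite set $S'\subseteq S$ of algebraic points with
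$$
S\ \subseteq\ S'+\zz^n+[-\ep,\ep]^n.
$$
\end{thm}

\begin{thm}[Kannan's theorem without convexity]\label{th:two}
Short sentences with two blocks can be decided with tolerance $\ep$ in fully polynomial time. For each fixed~$\ep$, short sentences with any number of blocks can be decided with tolerance $\ep$ in polynomial time.
\end{thm}

The remaining entries of the table come from the next result.

\begin{thm}\label{th:hard}
Deciding with tolerance $\ep$, where $1/\ep$ is given in unary, is $\NP$-hard for:

\textup{(a)} long linear sentences with two blocks and two variables;

\textup{(b)} short quadratic sentences with three blocks and seven variables.
\end{thm}

\subsection{Applications in integer optimization}
Let $f:\rr^n\to\rr$ be $1$-Lipschitz for the maximum norm, and suppose that the set $\{(x,t):f(x)\ge t\}$ is given by a short expression. Consider the multilevel problem
$$
V\ =\ \opt_{x_1\in\zz}\ \cdots\ \opt_{x_n\in\zz}\ f(x),
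$$
where each $\opt$ is $\sup$ or $\inf$. Here the variables are exact integers, and they are unbounded.

\begin{cor}\label{cor:opt}
Given a rational number $t$, one can output a true statement among ``$V\ge t-\ep$'' and ``$V\le t+\ep$''. This takes fully polynomial time if the expression is linear, or if there are at most two levels. In general it takes polynomial time for each fixed~$\ep$.
\end{cor}

\subsection{Historical overview}
Exact algorithms in fixed dimension go back to Lenstra \cite{Len}. Kannan \cite{Kan} added a universal block (see also \cite{ES}). Barvinok \cite{Bar} and Barvinok--Woods \cite{BW} solved the associated counting problems. Khachiyan and Porkolab \cite{KP} extended Lenstra's theorem to convex semialgebraic sets. Very recently, Ari and Hildebrand \cite{AH} treated indefinite quadratic objectives, and cubic objectives over polytopes. Polynomial objectives over polytopes admit approximation schemes \cite{DHKW}. None of these results covers general nonconvex constraints or three blocks.

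There are several precedents for relaxing a decision problem. The $\delta$-decision procedures of Gao, Avigad and Clarke \cite{GAC} handle very general functions, but require bounded variables. A grid search of that kind takes time exponential in the bit length of the bounds. Theorem~\ref{th:exact} belongs to smoothed analysis \cite{ST}, and its tail bound has the form used by Beier and V\"ocking \cite{BV}.

The closest geometric work is by Peterzil and Starchenko \cite{PS}, who described the closure of an o-minimal set modulo a lattice. Theorem~\ref{th:one} and Theorem~\ref{th:flat} below can be read as uniform and quantitative counterparts of their result for semialgebraic sets. In logic, Chavarria and Pillay \cite{CP} proved an approximate quantifier elimination for abelian groups with a homomorphism to a compact group. Their setting has no order and no complexity bounds.

\subsection{A flatness theorem without convexity}
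Khinchin's flatness theorem says that a convex body with no integer points is thin in some integer direction. We prove a substitute for arbitrary semialgebraic sets. For a positive integer $R$, let
$$
\Gamma_R\ =\ \bigcup_{h,\,j}\ \big\{x\in\rr^k\ :\ j+\tfrac18\le h\cdot x\le j+\tfrac78\big\},
$$
where $h\in\zz^k\cap[-R,R]^k$, and $j$ is an integer with $-R\le j<R$. This union of slabs visibly contains no integer point. We say that a set has \emph{complexity at most $D$} if it is a Boolean combination of at most $D$ real polynomial inequalities of degree at most~$D$.

\begin{thm}[Flatness]\label{th:flat}
For all $k$ and $D$ there is an integer $C$ with the following property. Let $S\subseteq\rr^k$ have complexity at most~$D$, and suppose that every point of $S$ is at distance at least $\ep$ from $\zz^k$ in the maximum norm. Then there exist $v_1,\dots,v_C\in\zz^k$ such that
$$
S\ \subseteq\ (v_1+\Gamma_R)\cup\dots\cup(v_C+\Gamma_R),\qquad R=\ep^{-C}.
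$$
\end{thm}

The essential point is that the number of translates depends neither on $\ep$ nor on the coefficients. This lets us trade a universal block for an existential block of bounded dimension.

\section{Notations}

\noindent
For a vector $x$, we write $|x|$ for the maximum norm and $|x|_1$ for the $\ell_1$ norm.

\noindent
We put $\|x\|=\min\{|x-z|:z\in\zz^k\}$ for $x\in\rr^k$, and $\mathbf 1=(1,\dots,1)$.

\noindent
\emph{Bounded} numerical quantities and $O(1)$ depend only on the fixed parameters.

\noindent
A first-order formula over $\rr$ has \emph{bounded format} if its length and degrees are bounded, each coefficient counting as one symbol.

\smallskip
We use the following standard facts \cite{BPR}. When the number of variables and the degrees are bounded, real quantifier elimination and cylindrical decomposition take polynomial time. The resulting polynomials have bounded degrees, and their number is polynomial in the number of input polynomials. Each cylindrical cell is defined by a formula of bounded format. A finite set defined by a formula of bounded format has bounded size.

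\section{Basic properties of lines and curves modulo one}

Let $Q\ge2$ be an integer. By Dirichlet's theorem, for each $u\in\rr^k$ there are an integer $1\le q\le Q^k$ and a vector $p\in\zz^k$ with $|qu-p|<1/Q$. Note that $p_i=qu_i$ whenever $u_i\in\zz$. We apply this repeatedly, removing one coordinate at a time, as in the decomposition of Frank and Tardos \cite{FT}.

\begin{lem}\label{lem:line}
Given $\theta\in\rr^k$, one can compute with $Q^{O(k^2)}$ operations a finite set $T\subset[0,\infty)$ containing $0$, such that for every $t\ge0$ there is $t'\in T$ with
$$
t'\le t\qquad\text{and}\qquad \|(t-t')\theta\|\le 2k/Q.
$$
\end{lem}

\begin{proof}
We prove the bound $2\kappa/Q$ by induction on the number $\kappa$ of nonzero coordinates of~$\theta$. For $\kappa=0$ take $T=\{0\}$. Otherwise, rescale $t$ so that $|\theta|=1$. Find $q,p$ by exhaustive search, and put $\theta_1=q\theta-p$. Then $|\theta_1|<1/Q$, and $\theta_1$ has fewer nonzero coordinates than~$\theta$. Let $T_1$ be the set constructed for $\theta_1$, and let
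$$
T\ =\ \big\{\,q\lfloor u\rfloor+i/Q\ :\ u\in T_1,\ i=0,1,\dots,qQ-1\,\big\}.
$$
Write $t=qN+i/Q+r$ with integers $N\ge0$, $0\le i<qQ$, and with $0\le r<1/Q$. Choose $u\in T_1$ with $u\le N$ and $\|(N-u)\theta_1\|\le2(\kappa-1)/Q$. Then $t'=q\lfloor u\rfloor+i/Q$ is at most $t$, and
$$
(t-t')\theta\ \equiv\ (N-u)\theta_1+(u-\lfloor u\rfloor)\theta_1+r\theta \pmod{\zz^k}.
$$
Each of the last two terms has norm at most $1/Q$.
\end{proof}

\begin{lem}\label{lem:curve}
Fix $k$. To each semialgebraic map $\gamma:A\to\rr^k$, where $A\subseteq\rr$, one can assign a finite set $T(\gamma)\subseteq A$ such that:

\textup{(1)} for every $t\in A$, some $t'\in T(\gamma)$ in the same component of $A$ satisfies $\|\gamma(t)-\gamma(t')\|\le2k/Q$;

\textup{(2)} $T(\gamma)$ is a union of $Q^{O(1)}$ pieces, each defined from the graph of $\gamma$ by a formula of bounded format. These formulas do not depend on $\gamma$, and can be listed in time $Q^{O(1)}$.
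\end{lem}

\begin{proof}
Let $A^0$ be the set of interior points of $A$ near which $\gamma$ is constant. Let $A^1$ be the set of interior points near which $\gamma$ is $C^1$ with nonzero derivative. The set $A\setminus(A^0\cup A^1)$ is finite, and we put it in $T(\gamma)$. We also put in one point from each component of $A^0$: the midpoint of a bounded interval, the point at distance $1$ from the end of a ray, or $0$ for the whole line. For $k=0$ this completes the construction.

For $k\ge1$, a \emph{label} is a triple $\ell=(a,q,p)$ with $1\le a\le k$, $1\le q\le Q^k$, $p\in\zz^k$ and $|p|=p_a=q$. Define
$$
A^\ell=\big\{t\in A^1: |q\gamma'(t)-\gamma_a'(t)\,p|<|\gamma_a'(t)|/Q\big\},
\qquad
\gamma^\ell=\Big(\gamma-\frac{\gamma_a}{q}\,p\Big)\Big|_{A^\ell}.
$$
The open sets $A^\ell$ cover $A^1$. To see this, apply Dirichlet's theorem to $\gamma'/\gamma'_a$, where $\gamma'_a$ is a coordinate of largest absolute value. On each component of $A^\ell$ the function $\gamma_a$ is strictly monotone. The $a$-th coordinate of $\gamma^\ell$ vanishes, so $T(\gamma^\ell)$ is defined by induction on~$k$.

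For every label $\ell$, every $\tau\in T(\gamma^\ell)$ and every $r\in\frac1Q\zz$ with $|r|\le q$, we add to $T(\gamma)$ the solution $t'$ of
\begin{equation}\label{eq:step}
\gamma_a(t')-\gamma_a(\tau)=r
\end{equation}
in the component of $A^\ell$ containing $\tau$, if such a solution exists. Property (2) follows by induction.

To prove (1) we may assume that $t\in A^\ell$. Take $\tau\in T(\gamma^\ell)$ in the same component, with $\|\gamma^\ell(t)-\gamma^\ell(\tau)\|\le2(k-1)/Q$. Rounding towards zero, write
$$
\gamma_a(t)-\gamma_a(\tau)=qN+r+r',\qquad N\in\zz,\quad r\in\tfrac1Q\zz,\quad |r|\le q,\quad |r'|\le1/Q,
$$
with $r$ between $0$ and the left-hand side. Then \eqref{eq:step} has a solution $t'$ between $\tau$ and~$t$. Integrating the inequality that defines $A^\ell$ gives $|\gamma^\ell(t')-\gamma^\ell(\tau)|\le|r|/(qQ)\le1/Q$. Finally,
$$
\gamma(t)-\gamma(t')\ =\ \gamma^\ell(t)-\gamma^\ell(t')+Np+r'p/q.
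$$
Hence $\|\gamma(t)-\gamma(t')\|\le 2(k-1)/Q+2/Q$.
\end{proof}

\section{Proof of Theorem~\ref{th:linear}}\label{sec:linear}

\subsection{From sentences to values}
We define functions $f_j:\rr^j\to[-1,1]$ by descending induction. Let $f_n=1$ where $\Phi$ holds, and $f_n=-1$ elsewhere. Given $f_j$, put
$$
g_j=\begin{cases}
\min\big(f_j,\ \ep/2-\|x_j\|\big)&\text{if $x_j$ is an existential integer variable},\\
\max\big(f_j,\ \|x_j\|-\ep/2\big)&\text{if $x_j$ is a universal integer variable},\\
f_j&\text{if $x_j$ is a real variable}.
\end{cases}
$$
Let $f_{j-1}$ be the supremum of $g_j$ over all $x_j\in\rr$ if $Q_j=\exists$, and the infimum if $Q_j=\forall$. Then
\begin{equation}\label{eq:value}
\Psi[0,\ep]\ \Longrightarrow\ f_0\ge\ep/2,\qquad\qquad
\neg\,\Psi[\ep,0]\ \Longrightarrow\ f_0\le-\ep/2.
\end{equation}
Indeed, the same implications hold for each $f_j$ and the formula with free variables $x_1,\dots,x_j$, by induction. In the first implication, an exact existential witness has $\ep/2-\|x_j\|=\ep/2$. A universal choice either lies in $\zz_\ep$, where the induction hypothesis applies, or has $\|x_j\|-\ep/2>\ep/2$. The second implication is symmetric.

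It therefore suffices to compute $f_0$ to within $\ep/4$. Set
$$
\eta\ =\ \frac{\ep}{4(n+2)^2}.
$$

\subsection{Eliminating one variable}
Let $\cH$ be a finite set of affine functions on $\rr^j$, and let $\Theta:\rr^j\to\rr^k$ be linear. Write $x\sim x'$ if every member of $\cH$ has the same sign ($+$, $0$ or $-$) at $x$ and at~$x'$. We say that a function $g$ is \emph{controlled} by $(\cH,\Theta,\kappa)$ if
$$
x\sim x'\quad\Longrightarrow\quad |g(x)-g(x')|\ \le\ \|\Theta(x-x')\|+\kappa.
$$

Write $x=(y,t)$ with $t\in\rr$, and add the function $t$ to~$\cH$. Each member of $\cH$ that involves $t$ is a multiple of $t-\rho(y)$, for an affine function $\rho$ which we call a \emph{root}. Let $\bar\rho$ be its linear part. Put $\theta=\Theta(0,1)$, and let $T$ be the set from Lemma~\ref{lem:line}, with $Q\ge2$ least such that $2k/Q\le\eta$.

Define $\cH'$ to consist of the members of $\cH$ that do not involve $t$, together with all functions
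$$
\rho_1-\rho_2-u,\qquad \rho_1,\rho_2\text{ roots},\quad u\in T.
$$
Define $\Theta'(y)$ by concatenating the vectors $\Theta(y,\bar\rho(y))$ over the distinct linear parts~$\bar\rho$.

\begin{lem}\label{lem:control}
If a bounded function $g$ is controlled by $(\cH,\Theta,\kappa)$, then $\sup_t g$ and $\inf_t g$ are controlled by $(\cH',\Theta',\kappa+\eta)$.
\end{lem}

\begin{proof}
Suppose that $y\sim y'$ with respect to $\cH'$. Since $0\in T$, the roots are ordered in the same way at $y$ and at~$y'$. By symmetry, it is enough to find, for each $t$ and each $\xi>0$, a number $t'$ such that
\begin{equation}\label{eq:match}
(y,t)\sim(y',t'),\qquad \|\Theta(y-y',t-t')\|\le\|\Theta'(y-y')\|+\eta+\xi.
\end{equation}
Observe that if $t=\rho(y)+u$ and $t'=\rho(y')+u'$ for a root $\rho$, then
$$
\|\Theta(y-y',t-t')\|\ \le\ \|\Theta'(y-y')\|+\|(u-u')\theta\|.
$$

If $t=\rho(y)$ for some root, take $u'=u=0$. If $t$ is below all the roots, let $\rho$ be the lowest root and take $u'=u$.

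Otherwise, let $\rho$ be the highest root below $t$ at~$y$, so that $u>0$. Choose $u_0\in T$ with $u_0\le u$ and $\|(u-u_0)\theta\|\le\eta$. Every root $\rho_1$ above $t$ satisfies $\rho_1-\rho-u_0>0$ at $y$, and hence at~$y'$. Every other root satisfies $\rho_1\le\rho$ at both points. So \eqref{eq:match} holds for $u'$ slightly larger than~$u_0$.
\end{proof}

The function $f_n$ is controlled by the affine functions occurring in $\Phi$, with $\Theta=0$ and $\kappa=0$. To control $g_j$, we take the data for $f_j$ and append the coordinate $x_j$ to~$\Theta$. By Lemma~\ref{lem:control}, all $f_j$ and $g_j$ are controlled with $\kappa\le n\eta$.

Let us bound the size of these data. Suppose that the members of $\cH$ have $M$ distinct linear parts. Then those of $\cH'$ have at most $M^2+M$, and $\Theta'$ has at most $kM$ coordinates. Neither bound involves~$T$. Thus $k$ stays bounded, \emph{independently of $\ep$}, through all $n$ steps. It follows that $|T|=\ep^{-O(1)}$ at every step. Since $|\cH'|\le|\cH|+|\cH|^2|T|$, all the data are computed with $\ep^{-O(1)}$ operations.

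\subsection{Evaluation}
To approximate $f_{j-1}(y)$ at a given point $y$, we use the data that control~$g_j$. The values $\rho(y)$ cut the line into points and open intervals. We select the following test points:
\begin{itemize}
\item all the values $\rho(y)$;
\item in each interval $(a,b)$ with $a$ finite, the points $a+u+\iota$, for $u\in T$ with $a+u<b$;
\item in the interval $(-\infty,b)$, the points $b-u-\iota$, for $u\in T$.
\end{itemize}
Here $\iota=\eta/(1+|\theta|)$, reduced to $(b-a-u)/2$ in the second case if that is smaller.

By Lemma~\ref{lem:line}, for each $t$ there is a test point $t'$ with $(y,t)\sim(y,t')$ and $\|(t-t')\theta\|\le2\eta$. Restricting $x_j$ to the test points therefore changes $f_{j-1}(y)$ by at most $(n+2)\eta$. We evaluate $g_j$ at the test points recursively. The recursion tree has $\ep^{-O(1)}$ nodes, and the total error is at most $n(n+2)\eta\le\ep/4$.

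Every number that occurs is obtained by a bounded number of operations from the input coefficients and from integers of size $\ep^{-O(1)}$. So all bit lengths are $O(L+\log(1/\ep))$. This proves the theorem.\qed

\section{Proof of theorems~\ref{th:exact} and~\ref{th:GF}}

\subsection{Proof of Theorem~\ref{th:exact}}\label{ss:round}
For every real vector $c$ of right-hand sides we have
\begin{equation}\label{eq:round}
\Psi(c)[\ep,0]\Longrightarrow\Psi(c+\ep w),\qquad
\Psi(c-\ep w)\Longrightarrow\Psi(c)[0,\ep].
\end{equation}
For the first implication, $\exists$ follows a winning strategy privately and announces the nearest integers. For the second, $\exists$ responds as if the opponent had played the nearest integers. In both cases $a_i\cdot x$ changes by at most $\ep w_i$, and $\Phi$ is monotone in its inequalities.

Let $c=b+\frac12\mathbf 1$, so that $\Psi(c)$ is equivalent to $\Psi(b)$. For $\ep=\frac12,\frac14,\dots$, run the algorithm of Theorem~\ref{th:linear} on $\Psi(c-\ep w)$ and on $\Psi(c+\ep w)$. If the first is accepted, then $\Psi(b)$ is true by \eqref{eq:round}. If the second is rejected, then $\Psi(b)$ is false. In either case we stop.

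Suppose that neither happens. Then \eqref{eq:round} shows that $\Psi(b+d^-)$ is false and $\Psi(b+d^+)$ is true, where
$$
d_i^{\pm}=\big\lfloor\tfrac12\pm2\ep w_i\big\rfloor.
$$
If $\ep w_i<1/4$, then $d_i^+=d_i^-=0$. In particular, the algorithm always stops. If $\ep w_i\ge1/4$, then $d_i^+-d_i^-\le4\ep w_i+1\le8\ep w_i$.

By monotonicity, the probability that the round with tolerance $\ep$ fails is at most
$$
\Pr\big[\Psi(b+d^+)\big]-\Pr\big[\Psi(b+d^-)\big].
$$
This is bounded by the total variation distance between $b+d^+$ and $b+d^-$. Each coordinate contributes at most $8\ep/\sigma$ to that distance. So with probability at least $1-\delta$, we stop no later than the first round with $\ep\le\sigma\delta/(8s)$.\qed

\subsection{Proof of Theorem~\ref{th:GF}}
Carry out the construction of Section~\ref{sec:linear} down to $f_l$, where $n$ now counts the free variables too. Let $(\cH,\Theta,n\eta)$ control~$f_l$. Divide $[0,1)^k$ into half-open cubes of side~$\eta$. Partition the integer points $y$ of the box according to the signs of $\cH$ at~$y$ and the cube containing $\Theta y \bmod 1$. There are $\ep^{-O(1)}$ parts, and $f_l$ varies by at most $(n+1)\eta$ on each of them.

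The part given by a face $P$ of the arrangement $\cH$ and a cube $B$ is the bijective projection of
$$
\big\{(y,z)\in\zz^{l+k}\ :\ |y|\le N,\ \ y\in P,\ \ \Theta y-z\in B\big\}.
$$
After clearing denominators, this is the set of integer points of a rational polytope of bounded dimension. Use \cite{Len} to find a point in each nonempty part, and approximate $f_l$ there. Let $Y$ be the union of the parts where the result is positive.

The total error is at most $(n^2+3n+1)\eta\le\ep/4$, so $Y$ has the required property by \eqref{eq:value}. Barvinok's algorithm \cite{Bar} gives a short generating function for each polytope. We set the variables corresponding to $z$ equal to $1$, by the monomial substitution of \cite{BW}, and add the results.\qed

\section{Proof of Theorem~\ref{th:one}}

Suppose that $X\subseteq\rr^j$ and $\gamma:X\to\rr^n$ are given by formulas of bounded format, of length~$L$. We claim that in time polynomial in $L$ and $Q$ one can list formulas of bounded format, each defining at most one point of~$X$, such that every $x\in X$ has a listed point $x'$ with
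$$
\|\gamma(x)-\gamma(x')\|\le 2jn/Q.
$$

This is trivial for $j=0$. For $j\ge1$, write $x=(y,t)$ and apply Lemma~\ref{lem:curve} to $\gamma(y,\cdot)$, treating $y$ as a parameter. Each of the $Q^{O(1)}$ pieces has bounded size, uniformly in~$y$. Taking the first, second, etc.\ element of each piece, we obtain $Q^{O(1)}$ partial functions $\tau(y)$, each of bounded format. For every $(y,t)\in X$, one of them satisfies
$$
\|\gamma(y,t)-\gamma(y,\tau(y))\|\le2n/Q.
$$
Now apply the induction hypothesis to each map $y\mapsto\gamma(y,\tau(y))$, on the domain of~$\tau$. The claim follows.

Decompose $S$ into cylindrical cells, and apply the claim to each cell with $\gamma(x)=x$ and $Q=2n^2/\ep$. Solving the resulting formulas gives the set~$S'$.

Given an existential sentence, accept if and only if some point of $S'$ has all of its integer variables in~$\zz_\ep$. This decides the sentence with tolerance~$\ep$. Universal sentences reduce to existential ones, since
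\begin{equation}\label{eq:neg}
(\neg\Psi)[\alpha,\beta]\ \Longleftrightarrow\ \neg\big(\Psi[\beta,\alpha]\big).
\end{equation}
This completes the proof.\qed

\section{Proof of Theorem~\ref{th:flat}}

We attach to each point of $S$ a holomorphic chart whose mean value is one of a bounded number of centers. A linear form that varies little on the chart then takes nearby values at the point and at its center. A Fourier argument shows that one such form, with integer coefficients, separates the point from the lattice. In this section all constants depend only on $k$ and~$D$.

\subsection{Charts and their centers}
We use the complex cells of Binyamini and Novikov \cite{BN}. A \emph{cell} $\cC\subset\cc^l$ is given by one condition for each coordinate, of the form
$$
|z_j|<|r_j^+|,\qquad 0<|z_j|<|r_j^+|,\qquad\text{or}\qquad |r_j^-|<|z_j|<|r_j^+|.
$$
The \emph{radii} $r_j^\pm$ are nonvanishing holomorphic functions of $z_1,\dots,z_{j-1}$. We omit coordinates that are identically zero. Let $\widehat\cC$ be the extension of $\cC$ obtained by replacing $r_j^\pm$ with $e^{\pm3}r_j^\pm$. Let $\rr_+\cC$ be the set of points of $\cC$ with positive real coordinates.

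\begin{thm}[Binyamini and Novikov]\label{th:BN}
There is a constant $C_0$ such that for every bounded set $S\subset\rr^k$ of complexity at most $D$, there are at most $C_0$ cells $\cC\subset\cc^l$, with $l\le k$, and holomorphic maps $f:\widehat\cC\to\cc^k$, with these properties:

\textup{(a)} $f(\rr_+\widehat\cC)\subseteq S$, and the sets $f(\rr_+\cC)$ cover $S$;

\textup{(b)} the graph of $f$ lies in an algebraic variety of dimension $l$ and degree at most~$C_0$;

\textup{(c)} for each radius $r_j^\pm$ there is a Laurent monomial $m_j^\pm=az^\alpha$ in $z_1,\dots,z_{j-1}$, with $|\alpha|_1\le C_0$, such that $e^{-1}\le|r_j^\pm/m_j^\pm|\le e$ on~$\widehat\cC$.
\end{thm}

Parts (a) and (b) are Corollary~34 of \cite{BN}, after rescaling $S$ into the unit cube. That corollary provides an extension of any prescribed size, with degrees independent of the size. Choosing it sufficiently larger than $\widehat\cC$ and applying the monomialization lemma \cite[Lemma~17]{BN} to the radii gives~(c).

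Put $c=1/(1+C_0)$ and $U=\{w\in\cc:e^{-c}<|w|<e^c\}$. Let $\mathbb T\subset U$ be the unit circle.

\begin{lem}\label{lem:chart}
For every bounded set $S\subset\rr^k$ of complexity at most $D$, there is a set of at most $C_0$ \emph{centers} in $\cc^k$ with the following property. For each $x\in S$ there is a holomorphic map $\varphi:U^l\to\cc^k$, with $l\le k$, such that:

\textup{(1)} $\varphi(\mathbf 1)=x$, and $\varphi$ maps the positive real points of $U^l$ into $S$;

\textup{(2)} the graph of $\varphi$ lies in a variety of dimension $l$ and degree at most $C_0$;

\textup{(3)} the mean of $\varphi$ over $\mathbb T^l$ is one of the centers.
\end{lem}

\begin{proof}
For each cell in Theorem~\ref{th:BN}, let
$$
\Omega=\big\{z\in(\cc\setminus\{0\})^l\ :\ e^{-2}|m_j^-(z)|<|z_j|<e^2|m_j^+(z)|\ \text{ for all }j\big\},
$$
where the lower bound is dropped if there is no inner radius. By (c) and induction on $j$, we have $\Omega\subseteq\widehat\cC$. The set $\Omega$ is defined by linear inequalities in the numbers $\log|z_j|$, so it is a connected Reinhardt domain. Hence $f$ has a single Laurent expansion on all of~$\Omega$. Its constant term is the center that we assign to this cell.

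Write $x=f(z)$ with $z\in\rr_+\cC$. By (c), the point $z$ satisfies the inequalities defining $\Omega$ with a factor $e$ to spare. By the choice of $c$, we have $(z_1w_1,\dots,z_lw_l)\in\Omega$ for all $w\in U^l$. The map $\varphi(w)=f(z_1w_1,\dots,z_lw_l)$ has the three properties.
\end{proof}

\subsection{Oscillation on a chart}
Let $\cF$ be the family of holomorphic functions $g$ on $U^l$ such that $g(\mathbf 1)=0$, $\max_{\mathbb T^l}|g|=1$, and $P(w,g(w))\equiv0$ for some nonzero polynomial $P$ of degree at most~$C_0$. The next lemma is a form of the known Bernstein inequality for algebraic functions (cf.\ \cite{RY}). We include a proof.

\begin{lem}\label{lem:compact}
The family $\cF$ is compact under locally uniform convergence.
\end{lem}

\begin{proof}
Take a sequence $g_i\in\cF$, with polynomials $P_i$ of unit norm. Passing to a subsequence, assume that $P_i\to P\ne0$. Let $a(w)$ be the leading coefficient of $P(w,\zeta)$ as a polynomial in~$\zeta$. The open set $U'=U^l\setminus\{a=0\}$ is connected, and it meets~$\mathbb T^l$.

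Let $K\subset U'$ be a compact connected set that meets $\mathbb T^l$. For some $\lambda>1$, the polynomial $P$ has no zeros on $K\times\{|\zeta|=\lambda\}$. The same holds for $P_i$ when $i$ is large. Then $|g_i|$ omits the value $\lambda$ on $K$, and is at most $1$ somewhere on~$K$. So $|g_i|<\lambda$ on~$K$. Thus the sequence is locally bounded on~$U'$.

Now let $a(w_0)=0$. Choose a small closed disc centered at $w_0$, in a complex line, whose boundary lies in~$U'$. The maximum principle on the nearby translates of this disc bounds the sequence near~$w_0$. By Montel's theorem, a subsequence converges on $U^l$. Its limit satisfies the three conditions defining~$\cF$.
\end{proof}

Each $g\in\cF$ is nonconstant, so some derivative of $g$ of positive order is nonzero at~$\mathbf 1$. By compactness there are constants $r,c_1,\delta_0>0$ with the following property. Every $g\in\cF$ has a derivative $\partial^\alpha g$, with $1\le|\alpha|_1\le r$, of modulus at least $c_1$ on the real cube $|w-\mathbf 1|\le\delta_0$. Moreover, all derivatives of order at most $r+1$ are uniformly bounded on that cube.

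Recall the van der Corput estimate \cite[Ch.~VIII, \S2.2, Prop.~5]{Ste}. If $g$ is real, $\psi$ is smooth and supported in a unit ball, and $|\partial^\alpha g|\ge1$ on the support of $\psi$, then
$$
\Big|\int e^{i\lambda g}\psi\Big|\ \le\ C_g\,\lambda^{-1/|\alpha|_1}\Big(\sup|\psi|+\int|\nabla\psi|\Big).
$$
Here $C_g$ is bounded in terms of the derivatives of $g$ of order at most $|\alpha|_1+1$.

Fix $x\in S$ and its chart $\varphi$. Let $v\in\rr^k$ be the real part of its center. For $h\in\rr^k$, define the seminorm
$$
\nu(h)=\max_{w\in\mathbb T^l}\big|h\cdot(\varphi(w)-x)\big|.
$$
For $0<\delta\le\delta_0$, rescale a fixed smooth probability density to the real cube $|w-\mathbf 1|\le\delta$, and let $\mu_\delta$ be its image under~$\varphi$. This is a probability measure supported in~$S$. When $l=0$, it is the point mass at~$x$. Write $\widehat\mu_\delta(h)=\int e^{2\pi i\,h\cdot y}\,d\mu_\delta(y)$. For a constant $C_1$, we have:
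\begin{align}
|h\cdot(x-v)|&\le\nu(h),\label{eq:center}\\
|h\cdot(y-x)|&\le C_1\,\delta\,\nu(h)&&\text{for }y\in\operatorname{supp}\mu_\delta,\label{eq:slow}\\
|\widehat\mu_\delta(h)|&\le C_1\,\delta^{-k}\,\nu(h)^{-1/r}&&\text{if }\nu(h)\ge1.\label{eq:fast}
\end{align}
Indeed, \eqref{eq:center} follows from Lemma~\ref{lem:chart}(3). If $\nu(h)=0$, then $h\cdot(\varphi-x)$ vanishes identically. Otherwise $h\cdot(\varphi-x)/\nu(h)$ belongs to~$\cF$, because affine maps do not increase the degree of a variety. Then \eqref{eq:slow} follows from the bound on first derivatives, and \eqref{eq:fast} from the van der Corput estimate.

\subsection{Finding a slab}
Assume that $S$ is bounded, and that $\|y\|\ge\ep$ for all $y\in S$. The periodic function
$$
F(y)=\prod_{j=1}^k\frac1\ep\max\Big(0,\,1-\frac{\|y_j\|}{\ep}\Big)
$$
vanishes on $S$. Its Fourier coefficients are
$$
\widehat F(h)=\prod_{j=1}^k\Big(\frac{\sin\pi\ep h_j}{\pi\ep h_j}\Big)^2\ \ge\ 0,
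\qquad \widehat F(0)=1,\qquad \sum_{h\in\zz^k}\widehat F(h)=\ep^{-k}.
$$
Let $H=k\ep^{-k-1}$ and $B=\{h\in\zz^k:|h|\le H\}$. Then
\begin{equation}\label{eq:tail}
\sum_{h\notin B}\widehat F(h)\ \le\ k\,\ep^{-(k-1)}\cdot\frac{2}{\pi^2\ep^2H}\ <\ \frac14.
\end{equation}

We split $B$ into two parts, with a large gap between the values of~$\nu$. Put $R_0=1$ and $R_{j+1}=(R_j/\ep)^{C_2}$, for a large constant~$C_2$. Let $W_j$ be the linear span of $\{h\in B:\nu(h)\le R_j\}$. These subspaces increase, so $W_j=W_{j+1}$ for some $j\le k$. Call $h\in B$ \emph{slow} if $h\in W_j$, and \emph{fast} otherwise.

A fast vector has $\nu(h)>R_{j+1}$. A slow vector is a combination of at most $k$ linearly independent vectors of $B$ with $\nu\le R_j$. By Cramer's rule, the coefficients are at most $k!H^k$ in absolute value. Hence
$$
\nu(h)\ \le\ R':=k\cdot k!\,H^kR_j\qquad\text{for all slow }h.
$$
Set $\delta=\min\big(\delta_0,\,1/(8C_1R')\big)$. Then $1/\delta\le(R_j/\ep)^{O(1)}$, with an exponent independent of~$C_2$. By \eqref{eq:fast}, we can choose $C_2$ so that
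\begin{equation}\label{eq:small}
|\widehat\mu_\delta(h)|\le\ep^k/4\qquad\text{for all fast }h.
\end{equation}

We claim that $\|h\cdot x\|\ge1/8$ for some slow~$h$. Suppose not. Then \eqref{eq:slow} gives $\|h\cdot y\|\le1/4$ on the support of $\mu_\delta$, and so $\operatorname{Re}\widehat\mu_\delta(h)\ge0$, for every slow~$h$. The slow vector $h=0$ contributes $1$ to the sum below. By \eqref{eq:tail} and \eqref{eq:small},
$$
0\ =\ \int F\,d\mu_\delta\ =\ \sum_{h\in\zz^k}\widehat F(h)\operatorname{Re}\widehat\mu_\delta(h)\ \ge\ 1-\frac14-\frac14,
$$
a contradiction.

In view of \eqref{eq:center}, we have proved the following for bounded $S$, with a number $R''=\ep^{-O(1)}$ independent of $S$ and~$x$:

\smallskip
$(\diamond)$ \emph{There are $v_1,\dots,v_{C_0}\in\rr^k$ such that for every $x\in S$, some $i$ and some $h\in B$ satisfy $|h\cdot(x-v_i)|\le R''$ and $\|h\cdot x\|\ge1/8$.}

\subsection{End of the proof}
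If $S$ is unbounded, apply $(\diamond)$ to the sets $S\cap[-M,M]^k$, for $M=1,2,\dots$. These have complexity at most $D+2k$. Denote the resulting points by $v_i^M$, and fix a nonprincipal ultrafilter on the indices~$M$.

The vectors $h\in\rr^k$ for which $h\cdot v_i^M$ has a finite limit along the ultrafilter form a subspace. The limit is linear on this subspace, so it equals $h\cdot v_i$ for some $v_i\in\rr^k$. Given $x\in S$, one of the finitely many pairs $(i,h)$ works for a set of indices belonging to the ultrafilter. For this pair the limit is finite, and $|h\cdot(x-v_i)|\le R''$. So $(\diamond)$ holds for~$S$.

Finally, round each $v_i$ to a nearest integer point. Then $|h\cdot(x-v_i)|\le R''+kH$, and $\|h\cdot(x-v_i)\|=\|h\cdot x\|\ge1/8$. Thus $x\in v_i+\Gamma_R$ for every integer $R\ge R''+kH$. Taking $C$ large enough proves the theorem.\qed

\section{Proof of Theorem~\ref{th:two} and Corollary~\ref{cor:opt}}

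\subsection{Removing a block}
Let $\Psi$ be short, with $m\ge2$ blocks. By \eqref{eq:neg} we may assume that the last block is universal. Its real variables can be removed by real quantifier elimination, and the sentence stays short. If the block disappears, we have reduced~$m$. Otherwise, let $x=(x_1,\dots,x_k)$ be its integer variables, and let $u$ denote all earlier variables. The sets
$$
S_u=\{x\in\rr^k:\neg\Phi(u,x)\}
$$
have bounded complexity, uniformly over all real~$u$. Take $C$ and $R=\ep^{-C}$ from Theorem~\ref{th:flat}, and put $\ep'=1/(9kR)\le\ep$.

Let $\Psi'$ be obtained from $\Psi$ by replacing ``$\forall x\in\zz^k:\Phi(u,x)$'' with
\begin{equation}\label{eq:cover}
\exists\,v_1,\dots,v_C\in\zz^k\ :\quad S_u\subseteq(v_1+\Gamma_R)\cup\dots\cup(v_C+\Gamma_R).
\end{equation}
The inclusion is a first-order condition over~$\rr$. It involves a bounded number of variables, and $\ep^{-O(1)}$ polynomials of bounded degree. So it can be made quantifier-free in fully polynomial time. The result has $\ep^{-O(1)}$ polynomials of bounded degree. The quantifiers on the $v_i$ merge with the preceding block, so $\Psi'$ has $m-1$ blocks.

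\begin{lem}\label{lem:reduce}
We have $\Psi[0,\ep]\Rightarrow\Psi'[0,\ep']$ and $\Psi'[\ep',0]\Rightarrow\Psi[\ep,0]$.
\end{lem}

\begin{proof}
Let $u$ be real. If $\Phi(u,x)$ holds for all $x\in\zz_\ep^k$, then $\|x\|>\ep$ on~$S_u$. By Theorem~\ref{th:flat}, the inclusion in \eqref{eq:cover} holds with exact integer points~$v_i$.

Conversely, suppose that the inclusion holds with $\|v_i\|\le\ep'$. For $x\in\zz^k$ and an integer vector $h$ with $|h|\le R$, we have $\|h\cdot(x-v_i)\|\le kR\ep'<1/8$. So $x$ lies in no set $v_i+\Gamma_R$, and $\Phi(u,x)$ holds.

Since $\ep'\le\ep$, both implications pass through the remaining quantifiers.
\end{proof}

\subsection{Proof of Theorem~\ref{th:two}}
By Lemma~\ref{lem:reduce}, a valid answer for $\Psi'$ with tolerance $\ep'$ is a valid answer for $\Psi$ with tolerance~$\ep$.

If $m=2$, then $\Psi'$ is a long sentence with one block. Its number of variables and its degree do not depend on $\ep$, and $1/\ep'=\ep^{-O(1)}$. Theorem~\ref{th:one} decides it in fully polynomial time.

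If $\ep$ is fixed, then so is $\ep'$, and $\Psi'$ is again short. The second assertion follows by induction on~$m$.\qed

\subsection{Proof of Corollary~\ref{cor:opt}}
Replace each $\sup$ by $\exists$ and each $\inf$ by~$\forall$, and let $\Phi$ be ``$f(x)\ge t$''. Apply Theorem~\ref{th:linear} or Theorem~\ref{th:two}. The player named by the algorithm can round all moves, as in \S\ref{ss:round}. This changes $f$ by at most~$\ep$. So acceptance gives $V\ge t-\ep$, and rejection gives $V\le t+\ep$.\qed

\section{Proof of Theorem~\ref{th:hard}}

We reduce from the following problem. The input is an integer $K\ge2$ in unary, and a set $E\subseteq\{1,\dots,K\}^2$. An integer $z$ is \emph{good} if $z\not\equiv r\pmod q$ for all $(q,r)\in E$. The question is whether a good integer exists. This is $\NP$-hard by the reduction of Stockmeyer and Meyer \cite{SM}, presented in \cite[\S9.1]{NP}. Indeed, for a $3$-CNF formula in $\ell$ variables, each modulus there is a product of at most three of the first $\ell$ primes. We set $\ep=1/(8K)$.

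\subsection{Part (a)}
Let $\Psi$ be the sentence
$$
\exists z\ \ \forall u\ :\ \bigwedge_{(q,r)\in E}|z-qu-r|>\tfrac12.
$$
If $z$ is good and $u\in\zz_\ep$, then each absolute value is at least $1-K\ep>1/2$. So $\Psi[0,\ep]$ holds. If no integer is good, then the integer nearest to any real $z$ equals $qu+r$ for some $(q,r)\in E$ and $u\in\zz$. So $\Psi[\ep,0]$ fails.

\subsection{Part (b)}
We store $E$ in one integer, by G\"odel's method. Let $M=(K^2+K)!$ and $M_{qr}=1+(Kq+r)M$. For $1\le q,r\le K$, these numbers are odd and pairwise coprime. By the Chinese remainder theorem, we can compute in polynomial time an integer $G$ such that, modulo $M_{qr}$,
$$
G\equiv0\ \ \text{if }(q,r)\in E,\qquad G\equiv(M_{qr}-1)/2\ \ \text{otherwise}.
$$
Let $\Psi$ be $\exists z\ \forall q,r,u,w\ \exists x_1,x_2:\Phi$, where all variables are integer, and $\Phi$ is the disjunction of:
\begin{enumerate}
\item $(q,r)\notin[1,K]^2$;
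\item $|qx_1-x_2-\frac12|\le\frac14$ \ or \ $|rx_1-x_2-\frac12|\le\frac14$;
\item $|z-qu-r|>\frac12$;
\item $\big(1+(Kq+r)M\big)\,w\ne G$.
\end{enumerate}

Suppose that $z$ is good. Let $q,r,u,w\in\zz_\ep$, with $q,r\in[1,K]$. Every noninteger has an integer multiple whose fractional part lies in $[\frac14,\frac34]$. So (2) can be satisfied unless both $q$ and $r$ are exact integers. In that case (3) holds if $(q,r)\in E$. If $(q,r)\notin E$, then $\|G/M_{qr}\|\ge1/3>\ep$, and (4) holds. Thus $\Psi[0,\ep]$ is true.

Suppose now that no integer is good. Given a real $z$, choose $q,r,u$ as in part~(a), and take $w=G/M_{qr}\in\zz$. Then (1), (3) and (4) fail. For $x_1,x_2\in\zz_\ep$, the numbers $qx_1-x_2$ and $rx_1-x_2$ are within $(K+1)\ep<1/4$ of integers, so (2) fails too. Thus $\Psi[\ep,0]$ is false.\qed

\section{Final remarks and open problems}

\subsection{}
The dependence on $1/\ep$ in Theorem~\ref{th:linear} cannot be improved to a polynomial in $\log(1/\ep)$, unless $\textsf{P}=\NP$. By \S\ref{ss:round}, a tolerance below $1/(4\max_i w_i)$ already decides the exact problem, which is hard by~\cite{NP}.

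\subsection{}
Nguyen and Pak also showed that Kannan's partition theorem is false: test sets of the kind it promises require exponentially many polyhedral pieces. Lemma~\ref{lem:control} and the proof of Theorem~\ref{th:GF} give an approximate replacement. The pieces are described by linear inequalities, together with the fractional parts of a bounded number of linear forms. This class of partitions is preserved by both quantifiers.

\subsection{}
Our results do not decide Diophantine equations. For example, the hyperbola $x^2-2y^2=3$ has no integer points, but it comes arbitrarily close to $\zz^2$, so either answer is allowed at every tolerance. Theorem~\ref{th:flat} explains this. The only obstructions that survive a positive tolerance come from slabs between consecutive lattice hyperplanes.

\subsection{}
We have not tried to optimize the exponents. The constant in Theorem~\ref{th:flat} was obtained by compactness, and our proof gives no explicit value for it.

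\begin{question}
For fixed $k$, can the number of translates in Theorem~\ref{th:flat} be taken polynomial in $D$, with $R$ polynomial in $D$ and $1/\ep$?
\end{question}

\end{document}
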